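# A dimension-free Hörmander theorem and smoothing for infinite systems of degenerate diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontis, Ottobre and Zegarliński proved pointwise smoothing estimates for lattices of weakly interacting degenerate diffusions whose brackets form a triangular chain. We remove their smallness assumptions. We also prove such estimates for general finite-range systems satisfying a uniform Hörmander condition, with arbitrary brackets of any length. The estimates hold for derivatives of every order, for bounded measurable data, and with the optimal powers of time. They follow from a Kusuoka–Stroock type theorem whose constants do not depend on the dimension. The proof never inverts a Malliavin matrix.

## 1. Known results and what is new

Kontis, Ottobre and Zegarliński [1] study the operator

$$\mathcal L=\sum_{x\in\mathbb Z^d}\big(Z_{0,x}^2+B_x-\lambda D_x\big)+\sum_x\sum_{j=0}^Nq_{j,x}Z_{j,x}+\sum_{x,y}\mathfrak S_{xy}Z_{0,x}Z_{0,y}.\tag{1}$$

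The single-spin vector fields satisfy

$$[B,Z_j]=Z_{j+1}\ (j<N),\quad [B,Z_N]=\sum_jc_jZ_j,\quad [Z_i,Z_j]=\sum_kc_{ijk}Z_k,\quad [Z_j,D]\in\mathbb RZ_j.$$

The interactions $q,\mathfrak S$ have finite range and are bounded together with their derivatives. The main smoothing theorem of [1] is Theorem 3.3, the lattice version of Theorem 2.1. For small $t$ it gives

$$\sum_{k_1,\dots,k_n}\ \sum_{x_1,\dots,x_n}t^{2(k_1+\dots+k_n)+n}\,|Z_{k_1,x_1}\cdots Z_{k_n,x_n}P_tf|^2\le C\big(P_tf^2-(P_tf)^2\big).\tag{2}$$

It assumes the triangularity conditions

$$c_{i0k}=0,\qquad Z_{i,x}q_{k,y}=0,\qquad \sum_{j\ge1}c_{ijk}q_{j,x}=0\qquad\text{whenever }k>i.\tag{T}$$

It also assumes that $c_N\ge0$, that $c_{i0k}=0$ for $k\in\{i-1,i\}$, and that the first derivatives of $q$ are small. Its proof needs $\mathfrak S$ to be small as well. The companion paper [2] treats further particular models.

The other closest results fall into three groups.

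* **General brackets in a fixed dimension.** Kusuoka and Stroock [3] and Kusuoka [4] obtained the sharp powers of $t$. Crisan and Ottobre [5] studied large times. These results do not give constants uniform in the dimension. For triangular drifts on Euclidean space, Porretta and Redaelli [6] recently proved sharp first-order smoothing under much weaker regularity assumptions than ours.
* **Dimension-free bounds for special structures.** Baudoin, Gordina and Melcher [7] proved first-order inequalities of type (2) on infinite-dimensional Heisenberg-like groups. With Herzog and Kim [8] they treated a family of linear degenerate diffusions.
* **General brackets for SPDEs.** Here one obtains densities for finite-dimensional projections and smoothing at infinite time, known as the asymptotic strong Feller property [9, 10].

We prove three theorems.

* **Theorem 1** gives the Kusuoka–Stroock powers of $t$ with constants independent of the dimension and of the number of Brownian motions. It allows long-range and mean-field interactions.
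* **Theorem 2** is a Hörmander theorem on the infinite lattice. It needs no chain structure, triangularity or smallness. The noise may reach a site only through the interaction.
* **Theorem 3** proves (2) for the operator (1) under (T) and ellipticity of $1+\mathfrak S$, for interactions of any size.

To my knowledge, these are the first finite-time smoothing estimates for infinite interacting systems under a general bracket condition. We do not address the ergodic results of [1].

## 2. Statements

### 2.1 The dimension-free theorem

The *Schur norm* of a finite array $T=(T_{u_1\dots u_k})$ with entries in a normed space is

$$\|T\|_S=\max_{1\le l\le k}\ \max_{u_l}\sum_{(u_m)_{m\ne l}}\|T_{u_1\dots u_k}\|.$$

Thus one index is fixed and all the others are summed. For functions we use the supremum norm on the entries.

Let $M$ be a manifold and let $I,A$ be finite sets with $0\notin I$. Let $P_t$ be the semigroup of

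$$L=V_0+\tfrac12\sum_{i\in I}V_i^2 .$$

All vector fields and coefficients are smooth. In this setting $i$ ranges over $I$ and $j$ over $I\cup\{0\}$. Put $\|i\|=1$ and $\|0\|=2$.

Let $(E_a)_{a\in A}$ be vector fields with weights $w(a)\in\{1,\dots,r\}$. We call them the *frame*, although they need not be independent or span the tangent space. For $\mathbf a=(a_1,\dots,a_l)$ write $|\mathbf a|=l$, $E_{\mathbf a}=E_{a_1}\cdots E_{a_l}$ and $w(\mathbf a)=\sum w(a_m)$. Derivatives are taken along integral curves. The array $\nabla^lT=(E_{\mathbf a}T_{\mathbf u})_{|\mathbf a|=l}$ has $l$ more indices than $T$.

**(H0)** The diffusion does not explode, and there is a smooth proper $\rho\ge0$ with every $E_a\rho$ bounded.

**(H1)** We have
$$V_i=\sum_a\sigma_{ai}E_a,\qquad [V_j,E_b]=\sum_ac^j_{ab}E_a.$$
Here $\sigma_{ai}=0$ unless $w(a)=1$, and $c^j_{ab}=0$ unless $w(a)\le w(b)+\|j\|$.

**(H2)** We have
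$$E_a=\sum_i\alpha_{ia}V_i+\sum_b\beta_{ba}E_b+\sum_{j,b}\gamma^j_{ba}[V_j,E_b].$$
Here $\beta_{ba}=0$ unless $w(b)<w(a)$, and $\gamma^j_{ba}=0$ unless $w(b)+\|j\|\le w(a)$.

**(H3)** The matrices $\sigma,c^0,\alpha,\beta,\gamma^0$ and the three-index arrays $(c^i_{ab})$, $(\gamma^i_{ba})$ satisfy $\|\nabla^lT\|_S\le\kappa_l<\infty$ for all $l\ge0$. Also $\|V_0\gamma^0\|_S\le\kappa_0$.

Condition (H0) is qualitative, (H1) says that brackets respect the weights, and (H2) is the bracket-generating condition.

**Theorem 1.** *Assume (H0)–(H3). Let $n\ge1$ and $1<p\le2$. For every bounded Borel $f$ and $0<t\le1$, all derivatives $E_{\mathbf a}P_tf$ exist, and pointwise*

$$\sum_{|\mathbf a|=n}t^{w(\mathbf a)}|E_{\mathbf a}P_tf|^2\le C\,(P_t|f|^p)^{2/p}.\tag{3}$$

*The constant depends only on $n,p,r,\kappa_0,\dots,\kappa_{n+1}$. It does not depend on $\dim M$, $|I|$ or $|A|$.*

Subtracting a constant from $f$ and taking $p=2$ turns the right side into $C(P_tf^2-(P_tf)^2)$. The same applies to Theorems 2 and 3.

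### 2.2 Infinite lattices

Let the spin space $\Sigma$ be a connected manifold with vector fields $e_0,e_1,\dots,e_m$. The field $e_0$ is an on-site drift and may be unbounded. By *$e$-derivatives* we mean derivatives of order $\ge0$ along $e_1,\dots,e_m$. We assume:

* Each $[e_k,e_l]$, $0\le k,l\le m$, is a combination of $e_1,\dots,e_m$ whose coefficients have bounded $e$-derivatives.
* There is a smooth proper $\rho\ge0$ on $\Sigma$ with $e_0\rho$, $e_k\rho$ and $e_ke_l\rho$ bounded for $k,l\ge1$.

These assumptions hold if $\Sigma$ is compact and $e_1,\dots,e_m$ span its tangent spaces.

They also hold if $e_0,\dots,e_m$ are complete and span a Lie algebra in which $e_1,\dots,e_m$ span an ideal. Indeed, by Palais' theorem the algebra then integrates to a Lie group action. Take a symmetric compact neighbourhood $O$ of the identity and a compact exhaustion with $O\Sigma_k\subset\operatorname{int}\Sigma_{k+1}$. Choose a smooth $\rho_1\ge0$ within bounded distance of $z\mapsto\min\{k:z\in\Sigma_k\}$. Averaging $\rho_1(gz)$ against a smooth probability density supported in $O$ gives $\rho$.

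Let $\Omega=\Sigma^{\mathbb Z^d}$, and let $e_{k,x}$ be $e_k$ acting on the spin $\omega_x$. A family of smooth functions is *local* if:

* each member is attached to a site, with boundedly many members per site;
* each member depends only on the spins within a fixed distance of its site;
* the $e$-derivatives of each order are uniformly bounded.

A family of vector fields is *local* if its members are combinations, with local coefficients, of the $e_{k,y}$ with $k\ge1$ and $y$ within a fixed distance of the member's site. We consider

$$\mathcal L=V_0+\tfrac12\sum_iV_i^2,\qquad V_0=\sum_x(e_{0,x}+Q_x),\qquad (Q_x)\text{ and }(V_i)\text{ local}.\tag{4}$$

Its semigroup $P_t$ is the limit of finite-volume semigroups (Proposition 8).

Define brackets by $V_{[i]}=V_i$ and $V_{[\mu j]}=[V_j,V_{[\mu]}]$, with weights $\|\mu j\|=\|\mu\|+\|j\|$. The *uniform Hörmander condition* is that, for some $r$ and $\delta>0$ and all smooth cylinder functions $g$,

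$$\sum_{\|\mu\|\le r}|V_{[\mu]}g|^2\ge\delta\sum_x\sum_{k=1}^m|e_{k,x}g|^2\quad\text{on }\Omega.\tag{UH}$$

**Theorem 2.** *Suppose that $e_1,\dots,e_m$ form a basis at each point, or that they span and $\Sigma$ is compact. Suppose that the bounds on $e$-derivatives above still hold when $e_0$ is allowed among the differentiations. Assume (UH). Then for $n\ge1$, $1<p\le2$, $0<t\le1$ and every bounded Borel $f$ on $\Omega$, the derivatives below exist and*

$$\sum_{\|\mu_1\|,\dots,\|\mu_n\|\le r}t^{\|\mu_1\|+\dots+\|\mu_n\|}\,|V_{[\mu_1]}\cdots V_{[\mu_n]}P_tf|^2\le C(P_t|f|^p)^{2/p},\tag{5}$$

$$\sum_{k_1,\dots,k_n\ge1}\ \sum_{x_1,\dots,x_n}|e_{k_1,x_1}\cdots e_{k_n,x_n}P_tf|^2\le Ct^{-nr}(P_t|f|^p)^{2/p}.\tag{6}$$

*Let $\mathrm d$ be the Riemannian distance on $\Sigma$ for which $|dg|^2=\sum_{k\ge1}|e_kg|^2$. Then*

$$\|P_t(\omega,\cdot)-P_t(\omega',\cdot)\|_{TV}\le Ct^{-r/2}\Big(\sum_x\mathrm d(\omega_x,\omega'_x)^2\Big)^{1/2}.\tag{7}$$

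*The constants do not depend on $f,t,\omega,\omega'$.*

For the operator (1), take $e_0=B-\lambda D$ and $(e_1,\dots,e_m)=(Z_0,\dots,Z_N)$. We assume that these fields are complete. This replaces the assumption, implicit in [1], that the finite-volume semigroups exist and can be differentiated.

**Theorem 3.** *In (1), let $q$ and $\mathfrak S$ be local, with $\mathfrak S$ of finite range and $1+\mathfrak S\ge\delta>0$ as a quadratic form. Assume (T). Then for $n\ge1$, $1<p\le2$, $0<t\le1$ and every bounded Borel $f$, the left side of (2) is at most $C(P_t|f|^p)^{2/p}$, with $C$ independent of $f$ and $t$.*

### 2.3 Examples and sharpness

**Sub-Riemannian spins.** Put a bracket-generating sub-Laplacian at each site, on a compact manifold or left-invariant on a Lie group. Take $e_0=0$. Then (UH) holds for every local drift $(Q_x)$, of any size and in any direction.

**Noise on half of the sites.** Consider circle-valued spins on $\mathbb Z$ with
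$$d\theta_x=\sin(\theta_{x-1}-\theta_x)\,dt+1_{\{x\text{ even}\}}\,dW^x.$$
Let $x$ be even. Modulo bounded multiples of $\partial_x$,
$$[\partial_x,V_0]=\cos(\theta_x-\theta_{x+1})\partial_{x+1},\qquad[\partial_x,[\partial_x,V_0]]=-\sin(\theta_x-\theta_{x+1})\partial_{x+1}.$$
So (UH) holds with $r=4$.

**Long-range and mean-field systems.** Take finitely many horizontal Brownian motions on a Carnot group of any step, with graded basis $(e_k)$. Add the drift
$$\sum_{x,y}\sum_{w(k)\le2}J_{xy}\,\phi_k(\omega_x,\omega_y)\,e_{k,x},$$
where the $\phi_k$ have bounded $e$-derivatives. Theorem 1 applies to the frame $(e_{k,x})$, with $\gamma^0=0$. Its constant depends on $J$ and on the number of particles only through $\|J\|_S$.

**Sharpness.**

* Dilations of Carnot groups and of Kolmogorov chains show that the powers of $t$ cannot be improved in general.
* The case $p=1$ fails for one-dimensional Brownian motion.
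* The $\ell^2$ distance in (7) is the right one. For independent Brownian motions the two laws are singular whenever $\omega-\omega'\notin\ell^2$.
* The restriction to bounded times is needed. For every $\varepsilon>0$, the operator $\partial_z^2+\varepsilon\tanh(z)\partial_z$ has a nonconstant bounded harmonic function.

### 2.4 Method

In a large system some sites have a nearly singular Malliavin matrix, so we avoid inverting it. We first prove a derivative bound with an $\varepsilon$-error, in the spirit of Hairer and Mattingly [9]. Its proof is an induction over brackets, as with Norris' lemma [11], but carried out in negative Sobolev norms on Wiener space. Rescaling makes the bound valid at every small time scale. Iterating over dyadic times then removes the error, as in the Lebeau–Robbiano method of control theory [12].

## 3. The flow

This section uses only (H0), (H1) and the bounds on $\sigma$ and $c^j$. Times lie in a fixed interval $[0,t_*]$. In Sections 3–5, constants $C$ depend only on $t_*$, $r$, the $\kappa_l$, and the exponents and orders of differentiation involved.

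We use two elementary rules.

**(S1)** If two arrays share an index, the Schur norm of their entrywise product is at most the product of their Schur norms. Summing over some, but not all, indices does not increase the Schur norm.

**(S2)** Split the indices of $T$ into two nonempty groups. The matrix $(\|T_{\mathbf u,\mathbf v}\|)$ has $\ell^2$ operator norm at most $\|T\|_S$. This is Schur's test.

Let $X_s(z)$ be the local stochastic flow [13] of $dX=\sum_jV_j(X)\circ dW^j$, where $W^0_s=s$. For each $z$, it is almost surely a smooth diffeomorphism near $z$ for all $s\le t_*$.

Call a random array depending on $(s,z)$ *tame* if, for every $q<\infty$, its Schur norm computed with the entry norm $\sup_{s,z}\|\cdot\|_{L^q}$ is at most $C$. By Hölder's inequality, the operations in (S1) preserve tameness. So does stochastic integration of adapted arrays, because for $q\ge2$ and an interval $J$,

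$$\Big\|\int_J\zeta_u\,dW^j_u\Big\|_q\le C\Big(\int_J\|\zeta_u\|_q^2\,du\Big)^{1/2}.\tag{8}$$

Sums over $i$ are always estimated by the triangle inequality, with $i$ counted among the indices of the array.

Define $A\times A$ matrices $K$ and $U=K^{-1}$ by $K_0=U_0=1$ and
$$dK=\sum_jKc^j(X)\circ dW^j,\qquad dU=-\sum_jc^j(X)U\circ dW^j.$$
In Itô form,

$$dK=\sum_iKc^i(X)\,dW^i+K\Big(c^0+\tfrac12\sum_i\big((c^i)^2+V_ic^i\big)\Big)(X)\,ds.\tag{9}$$

The pullbacks of the frame satisfy $d(X^*E_b)=\sum_jX^*[V_j,E_b]\circ dW^j$. By (H1) this is a linear system, and uniqueness gives

$$X_s^*E_b=\sum_a(K_s)_{ab}E_a,\qquad E_a(g\circ X_s)=\sum_b(U_s)_{ba}\,(E_bg)(X_s).\tag{10}$$

Iterating the second formula gives the chain rule

$$E_{\mathbf a}(g\circ X_s)=\sum_\pi\sum_{b_1,\dots,b_k}\ \prod_{m=1}^k\big(\nabla^{|\pi_m|-1}U_s\big)_{b_m,\mathbf a_{\pi_m}}\ (E_{\mathbf b}g)(X_s).\tag{11}$$

Here $\pi=(\pi_1,\dots,\pi_k)$ runs over the partitions of $\{1,\dots,|\mathbf a|\}$, with blocks ordered by their largest elements. Write $\mathcal C_{\mathbf a}g$ for the right side, with $\mathcal C_\emptyset g=g(X_s)$. For fixed $p\in(1,2]$, set

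$$G_{n,t}g=\Big(\sum_{0\le|\mathbf a|\le n}t^{w(\mathbf a)}|E_{\mathbf a}g|^2\Big)^{1/2},\qquad \mathcal M_tg=(P_t|g|^p)^{1/p}.$$

**Lemma 4.** *The arrays $\nabla^lU$ and $\nabla^lK$ are tame. So is $\nabla^l(T\circ X)$ for any array $T$ obeying bounds as in (H3). For $1\le p_1<p$,*

$$\Big(\sum_{|\mathbf a|\le n}\|\mathcal C_{\mathbf a}g\|_{p_1}^2\Big)^{1/2}\le C\,\mathcal M_sG_{n,1}g.\tag{12}$$

*Proof.* Let $u_{ab}=\sup_{s,z}e^{-\vartheta s}\|(U_s)_{ab}\|_q$. These numbers are finite because $U$ solves a finite linear system with bounded coefficients. Applying (8) to its Itô form gives the entrywise inequality $u\le1+\bar c\,u$. Here $\bar c_{ab}$ is $C\vartheta^{-1/2}$ times the sum of the supremum norms of the $(a,b)$ entries of the Itô coefficients.

By (H3) and (S1), we can choose $\vartheta\le C$ so that $\|\bar c\|_S\le\frac12$. Then

$$u\le\sum_{k\ge0}\bar c^{\,k}\quad\text{entrywise},\tag{13}$$

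so $U$ is tame.

For $l\ge1$, $\nabla^lU$ solves the same linear equation with zero initial value and an additional source. By (11), the source is a sum of contractions of derivatives of the coefficients with arrays $\nabla^{l'}U$, $l'<l$. Every such factor shares an index with the coefficient array. By induction and (S1) the source is tame, and the same Neumann series shows that $\nabla^lU$ is tame.

The claim about $T\circ X$ now follows from (11). The proof for $K$ is the same, with multiplication on the right.

For (12), apply Hölder's inequality to each term of (11). For each $\pi$, the resulting deterministic matrix is a tensor product of matrices bounded on $\ell^2$ by (S2). So the left side is at most
$$C\Big(\sum_{|\mathbf b|\le n}\|E_{\mathbf b}g(X_s)\|_p^2\Big)^{1/2}.$$
Since $p\le2$, Minkowski's inequality bounds this by $C\|G_{n,1}g(X_s)\|_p$. ∎

A *test function* is a smooth $f$ with every $E_{\mathbf a}f$ bounded, including $f$ itself. Let $\mathcal D$ be the Malliavin derivative, and put $\|\phi\|_{1,q}=\|\phi\|_q+\||\mathcal D\phi|\|_q$.

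**Lemma 5.** *Let $f$ be a test function and $\Phi=f\circ X_t$. Then $E_{\mathbf a}P_tf=\mathbb E\,E_{\mathbf a}\Phi$. This function is continuous and is bounded uniformly in $t\le t_*$. Moreover $E_{\mathbf a}\Phi(z)\in\mathbb D^{1,q}$ for all $q<\infty$, and*

$$\mathcal D^i_uE_{\mathbf a}\Phi=E_{\mathbf a}\big((X_u^*V_i)\Phi\big),\qquad u\le t.\tag{14}$$

*Finally, for every interval $J\subset[0,t_*]$,*

$$\|f(X_t)\|_{1,q}+\Big\|\int_Jf(X_u)\,dW^j_u\Big\|_{1,q}\le C\Big(\|f\|_\infty+\sum_b\|E_bf\|_\infty\Big).\tag{15}$$

*Proof.* The two differentiation formulas are standard for compactly supported vector fields [13, 14]. We reduce to that case by a cutoff. Bounds used only for this reduction may depend on the dimension.

Let $X^R$ be the flow of compactly supported fields that agree with the $V_j$ on $\{\rho\le3R\}$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
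$$\chi_R(z)=\chi\Big(R^{-1}\max_{s\le t}\rho(X^R_s(z))\Big).$$
This is locally Lipschitz in $z$ and belongs to $\mathbb D^{1,q}$, by [14, Proposition 2.1.10] and the bound below. Where the maximum is less than $3R$, the flows $X$ and $X^R$ agree near $z$. Hence (10) and (H0) bound $|E_a\chi_R|$ and $|\mathcal D\chi_R|$ by a constant times
$$R^{-1}\sup_s|U_s|\,\big(1+\sup_s|K_s|\big).$$
This tends to zero in every $L^q$, uniformly in $z$. By non-explosion, $\chi_R(z)\to1$ almost surely. By Lemma 4, $E_{\mathbf a}\Phi$ and the right side of (14) have all moments, uniformly in $z,u,t$.

The variable $\chi_RE_{\mathbf a}\Phi$ can be computed from $X^R$. Apply $\mathcal D$ to it and let $R\to\infty$. Since $\mathcal D$ is closed, (14) follows.

Next apply the fundamental theorem of calculus to $\chi_RE_{\mathbf a}\Phi$ along an integral curve of $E_b$. Take expectations and let $R\to\infty$. This gives $E_b\mathbb E E_{\mathbf a}\Phi=\mathbb E E_bE_{\mathbf a}\Phi$ in integrated form. The right side is continuous in $z$ by uniform integrability, so the identity holds pointwise.

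For (15), formulas (10) and (14) give
$$\mathcal D^i_uf(X_t)=\sum_b(E_bf)(X_t)\,\big(U_tK_u\sigma(X_u)\big)_{bi}.$$
By Lemma 4, $\sum_i\|(U_tK_u\sigma(X_u))_{bi}\|_q\le C$ for each $b$. This bounds the first term of (15). For the second, differentiate the integral and use the Hilbert-space version of (8). ∎

## 4. The estimate with an error

**Proposition 6.** *Assume (H0)–(H3), and let $n\ge1$ and $\varepsilon>0$. There is a constant $C_\varepsilon$, depending only on $\varepsilon,n,p,r,\kappa_0,\dots,\kappa_{n+1}$, such that every test function $f$ satisfies*

$$G_{n,1}P_2f\le\varepsilon\,\mathcal M_1G_{n,1}P_1f+C_\varepsilon\,\mathcal M_1G_{n-1,1}P_1f.$$

*Proof.* Fix $z\in M$ and exponents $1<p_2<p_1<p$. Let $(\mathcal F_s)$ be the Brownian filtration. Put $\Phi=f\circ X_2$ and

$$F_{\mathbf a}=\mathbb E[E_{\mathbf a}\Phi(z)\mid\mathcal F_1],\qquad \mathfrak m^2=\sum_{|\mathbf a|=n}\|F_{\mathbf a}\|_{p_1}^2,\qquad \mathfrak n^2=\sum_{|\mathbf a|<n}\|F_{\mathbf a}\|_{p_1}^2.$$

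By the flow property, (11) and Lemma 5, we have $F_{\mathbf a}=\mathcal C_{\mathbf a}P_1f$ with $s=1$. So (12) gives
$$\mathfrak m\le C\mathcal M_1G_{n,1}P_1f(z),\qquad \mathfrak n\le C\mathcal M_1G_{n-1,1}P_1f(z).$$
Also $\mathbb EF_{\mathbf a}=E_{\mathbf a}P_2f(z)$. It therefore suffices to prove, for every $\varepsilon>0$, that

$$\Big(\sum_{|\mathbf a|=n}|\mathbb EF_{\mathbf a}|^2\Big)^{1/2}\le\varepsilon\mathfrak m+C_\varepsilon\mathfrak n.\tag{16}$$

From now on $\mathbf a\in A^{n-1}$. Regard $\xi=(F_{\mathbf ab})$ as a matrix with rows $\mathbf a$ and columns $b\in A$, and put
$$Y_u=\xi K_u,\qquad 0\le u\le1.$$
For random matrices of this shape let $\|Z\|_*^2=\sum_{\mathbf a,a}\|Z_{\mathbf aa}\|_{p_2}^2$. Hölder's inequality and (S2) give

$$\|\xi T\|_*\le C\mathfrak m\quad\text{for every tame matrix }T.\tag{17}$$

No independence between $\xi$ and $T$ is needed.

**Step 1. An identity.** Pull (H2) back by $X_u$ and apply it to $\Phi$. With $H=\beta+\sum_jc^j\gamma^j$, this gives

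$$\sum_b(K_u)_{ba}E_b\Phi=\sum_i\alpha_{ia}(X_u)\,(X_u^*V_i)\Phi+\sum_b\big(K_uH(X_u)\big)_{ba}E_b\Phi.$$

Apply $E_{\mathbf a}$ and condition on $\mathcal F_1$. The coefficients are $\mathcal F_1$-measurable, and this conditioning commutes with $\mathcal D_u$ for $u\le1$. By (14) we obtain

$$Y_u=N_u+\xi K_uH(X_u)+R_u,\qquad (N_u)_{\mathbf aa}=\sum_i\alpha_{ia}(X_u)\,\mathcal D^i_uF_{\mathbf a}.\tag{18}$$

The remainder $R_u$ collects the Leibniz terms in which at least one derivative falls on a coefficient. It vanishes if $n=1$. In these terms, expand $X_u^*V_i=\sum_b(K_u\sigma(X_u))_{bi}E_b$. Each term then has the form
$$\sum_bT_{\mathbf a',b,a}F_{\mathbf a''b},$$
where $\mathbf a',\mathbf a''$ are complementary subwords of $\mathbf a$, the word $\mathbf a'$ is nonempty, and $T$ is tame. Since $|\mathbf a''b|<n$, Hölder's inequality and (S2) give

$$\|R_u\|_*\le C\mathfrak n.\tag{19}$$

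**Step 2. Weak norms.** Let $q_0>2$ be the exponent conjugate to $p_2$, and let $q_l=2^lq_0$. For a random variable $\zeta$ and a random matrix $Z$ put

$$|\zeta|_l=\sup\{|\mathbb E\,\zeta\phi|:\|\phi\|_{1,q_l}\le1\},\qquad [Z]_l^2=\sum_{\mathbf a}\sum_{w(a)\le l}|Z_{\mathbf aa}|_l^2.$$

Then $|\mathbb E\zeta|\le|\zeta|_l$, $[Z]_l\le\|Z\|_*$ and $[Z]_0=0$.

Call an $A\times A$ matrix $T$ *lowering* if $T_{ba}=0$ unless $w(b)<w(a)$. We have $\|\phi\psi\|_{1,q}\le\|\phi\|_{1,2q}\|\psi\|_{1,2q}$. Together with (S2), this gives

$$[ZT]_l\le\|T\|_{S(\mathbb D^{1,q_l})}\,[Z]_{l-1}\quad\text{for lowering }T,\tag{20}$$

where the Schur norm is computed with the entry norm $\|\cdot\|_{1,q_l}$.

Put $y_l=\sup_{0\le s\le1}[Y_s]_l$. Fix $l\ge1$ and $h$ with $1/h\in\mathbb N$. Let $J\subset[0,1]$ be an interval of length $h$. We estimate the integral of (18) over $J$.

**Step 3. The noise term.** Meyer's inequality [14, Proposition 1.5.4] states that the divergence $\mathcal D^*$ satisfies
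$$\|\mathcal D^*\eta\|_q\le C_q\big(\||\eta|\|_q+\||\mathcal D\eta|\|_q\big),\qquad1<q<\infty.$$
The inner norms are Hilbert and Hilbert–Schmidt norms, and $C_q$ depends only on $q$.

Given random variables $\phi_a\in\mathbb D^{1,q_l}$, let $\eta^i_u=1_J(u)\sum_a\alpha_{ia}(X_u)\phi_a$. By Minkowski's inequality, (15) and (S2),

$$\|\mathcal D^*\eta\|_{q_0}^2\le C\sum_i\int_J\|\eta^i_u\|_{1,q_0}^2\,du\le C\sum_a\|\phi_a\|_{1,q_l}^2.$$

Therefore
$$\sum_a\mathbb E\Big[\phi_a\int_J(N_u)_{\mathbf aa}\,du\Big]=\mathbb E[F_{\mathbf a}\,\mathcal D^*\eta]\le C\|F_{\mathbf a}\|_{p_2}\Big(\sum_a\|\phi_a\|_{1,q_l}^2\Big)^{1/2}.$$
Optimize over $(\phi_a)$, square, and sum over $\mathbf a$. This yields

$$\Big[\int_JN_u\,du\Big]_l\le C\mathfrak n.\tag{21}$$

**Step 4. The bracket term.** Define matrix processes

$$\Gamma_s=\gamma^0(X_s),\qquad\Psi_s=\sum_i\int_0^s\big(\gamma^i-\tfrac12c^i\gamma^0\big)(X_u)\,dW^i_u,$$

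$$\Theta_s=\int_0^s\Big(\beta-\tfrac12\sum_i(V_ic^i)\gamma^0\Big)(X_u)\,du-\sum_i\int_0^s(c^i\gamma^0)(X_u)\,dW^i_u.$$

All three are lowering. Indeed, $\gamma^0$ lowers the weight by at least two, while $c^i$ and $V_ic^i$ raise it by at most one. Substituting (9) shows that

$$KH(X)\,du=K\,d\Theta+d\langle K,\Psi\rangle+(dK)\,\Gamma.$$

Divide $J$ into $h^{-2}$ intervals $[u_k,u_{k+1}]$ of length $h^3$. For a process $T$, let $\Delta_kT$ be its increment over the $k$-th interval. On that interval put $\widehat T_u=T_u-T_{u_k}$. Itô's product rule gives

$$\int_JK_uH(X_u)\,du=\sum_k\Big(K_{u_k}\Delta_k\Theta+\Delta_kK\,(\Delta_k\Psi+\Gamma_{u_k})\Big)+\mathcal E,\tag{22}$$

where
$$\mathcal E=\int_J\widehat K\,d(\Theta-\Psi)+\int_J(dK)\,(\widehat\Gamma-\widehat\Psi).$$

The Itô coefficients of $K,\Theta,\Psi,\Gamma$ are tame. For $\Gamma$ this uses the bound on $V_0\gamma^0$. By (8), the arrays $h^{-3/2}\widehat K$, $h^{-3/2}\widehat\Psi$ and $h^{-3/2}\widehat\Gamma$ are tame, uniformly in $h$ and $J$. A second use of (8) shows that $h^{-3/2}\mathcal E$ is tame.

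All stochastic integrals in (22) have adapted integrands. We now multiply the identity on the left by $\xi$. The sum becomes
$$\sum_k\Big(Y_{u_k}\Delta_k\Theta+(Y_{u_{k+1}}-Y_{u_k})(\Delta_k\Psi+\Gamma_{u_k})\Big).$$
By (15) and (H3), the lowering matrices here have $S(\mathbb D^{1,q_l})$ norm at most $C$. So (20) and (17) give

$$\Big[\int_J\xi K_uH(X_u)\,du\Big]_l\le Ch^{-2}y_{l-1}+Ch^{3/2}\mathfrak m.\tag{23}$$

**Step 5. Induction on the weight.** Given $s\in[0,1]$, choose $J$ containing $s$. By (8) and (17), $\|Y_s-Y_u\|_*\le Ch^{1/2}\mathfrak m$ for $u\in J$. Average (18) over $J$ and use (19), (21) and (23). We get

$$y_l\le Ch^{1/2}\mathfrak m+Ch^{-1}\mathfrak n+Ch^{-3}y_{l-1},\qquad y_0=0.$$

It follows by induction on $l$ that $y_l\le\varepsilon\mathfrak m+C_\varepsilon\mathfrak n$ for every $\varepsilon>0$. For the inductive step, first choose $h$ with $Ch^{1/2}\le\varepsilon/2$. Then use the claim for $l-1$ with $\varepsilon h^3/(2C)$ in place of $\varepsilon$.

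Since $Y_0=\xi$, the left side of (16) is at most $y_r$. ∎

## 5. Proof of Theorem 1

**Scaling.** For $0<s\le1$, replace $V_j$ by $s^{\|j\|/2}V_j$ and $E_a$ by $s^{w(a)/2}E_a$. By the weight restrictions, each coefficient in (H1) and (H2) is multiplied by a nonnegative power of $s$. So (H0)–(H3) hold with the same $\kappa_l$.

The new semigroup at time $1$ is $P_s$. Proposition 6 thus gives, for test functions $f$,

$$G_{n,s}P_{2s}f\le\varepsilon\,\mathcal M_sG_{n,s}P_sf+C_\varepsilon\,\mathcal M_sG_{n-1,s}P_sf,\tag{24}$$

with $C_\varepsilon$ independent of $s$.

**Iteration.** We prove $G_{n,t}P_tf\le C\mathcal M_tf$ for $t\le1$ by induction on $n$. The case $n=0$ is Jensen's inequality.

For the inductive step, fix $t$ and $z$, and put
$$\varphi(s)=\mathcal M_{t-s}G_{n,s}P_sf(z),\qquad 0<s\le t.$$
The operators $\mathcal M_s$ are subadditive and monotone on nonnegative functions, and $\mathcal M_s\mathcal M_{s'}=\mathcal M_{s+s'}$. Also $G_{n,2s}\le2^{nr/2}G_{n,s}$.

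Take $\varepsilon=2^{-1-nr/2}$ in (24). Bound the last term by the inductive hypothesis and apply $\mathcal M_{t-2s}$. This gives
$$\varphi(2s)\le\tfrac12\varphi(s)+C\mathcal M_tf(z),\qquad 2s\le t.$$
Hence $\varphi(t)\le2^{-k}\varphi(2^{-k}t)+2C\mathcal M_tf(z)$. By Lemma 5, $\varphi$ is bounded. Letting $k\to\infty$ proves (3) for test functions.

**Measurable data.** The following lemma applies both on $M$ and on $\Omega$.

**Lemma 7.** *Suppose that $g_\nu\to g$ pointwise, that all $E_{\mathbf a}g_\nu$ exist, and that $\limsup_\nu\|E_{\mathbf a}g_\nu\|_\infty<\infty$ for every $\mathbf a$. Then all $E_{\mathbf a}g$ exist, and $E_{\mathbf a}g_\nu\to E_{\mathbf a}g$ pointwise.*

*Proof.* Along an integral curve of $E_a$, the $g_\nu$ converge pointwise and eventually have uniformly bounded first and second derivatives. By Arzelà–Ascoli they converge locally in $C^1$. Thus $E_ag_\nu\to E_ag$. Now iterate. ∎

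Consider the bounded Borel $f$ for which all $E_{\mathbf a}P_tf$ exist and (3) holds for every $n$, with the constants just found. By Lemma 7 and dominated convergence, this class is closed under bounded pointwise limits.

The class contains the test functions. These form an algebra that contains the constants and generates the Borel sets. By the monotone class theorem, their closure under bounded pointwise limits consists of all bounded Borel functions. This proves Theorem 1. ∎

## 6. Infinite systems

### 6.1 The semigroup

An *approximating sequence* for (4) is a sequence $\mathcal L^\nu$ of operators of the same form, with the same $e_0$ and uniform locality bounds, such that:

* the fields attached to any given site are eventually those of $\mathcal L$;
* for each $\nu$ and all but finitely many $x$, the fields attached to $x$ involve only $\omega_x$.

For every large cube $\Lambda$, the operator $\mathcal L^\nu$ defines a diffusion on $\Sigma^\Lambda$. It satisfies (H0), by means of the function $\sum_{x\in\Lambda}\rho(\omega_x)$. These diffusions are consistent and define a Markov semigroup $P_t^\nu$ on $\Omega$.

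A test function on $\Omega$ is a smooth cylinder function with bounded $e$-derivatives.

**Proposition 8.** *There is a Markov semigroup $P_t$ on $\Omega$ with the following property. For every approximating sequence, $P^\nu_tf\to P_tf$ uniformly for test functions $f$, and $P_t^\nu(\omega,\cdot)\to P_t(\omega,\cdot)$ weakly.*

*Proof.* Take two approximants, possibly from different sequences, with fields $(Q_x,V_i)$ and $(Q'_x,V'_i)$. On a large cube, add at each site a circle variable $\theta_x$ that is constant in time. At site $x$ use the drift
$$e_{0,x}+\cos^2\theta_x\,Q_x+\sin^2\theta_x\,Q'_x,$$
and the noise fields $\cos\theta_x\,V_i$ and $\sin\theta_x\,V_i'$ attached to that site. The choices $\theta\equiv0$ and $\theta\equiv\pi/2$ give the two approximants.

Section 3 applies to the frame $\{e_{k,x}\ (k\ge1),\ \partial_{\theta_x}\}$ with all weights equal to $1$. The matrix $\bar c$ in (13) has bounded range. So the entries of $U_t$ decay exponentially in $L^2$ with the distance between their sites.

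By (10) and Lemma 5, the $\theta_x$-derivative of the semigroup applied to $f$ is at most $C_{f,t}e^{-c|x|}$, with $c>0$. The generator does not depend on $\theta_x$ at sites where the two systems agree. The two semigroups applied to $f$ therefore differ by at most $C_{f,t}\sum e^{-c|x|}$, summed over the sites where they disagree. This proves uniform convergence to a continuous limit that does not depend on the sequence.

The expectation of $\rho$ at site $x$ at time $t$ is at most $\rho(\omega_x)+Ct$, uniformly in $\nu$. So the kernels are tight and converge weakly. The semigroup law passes to the limit, because $P^\nu_sf\to P_sf$ uniformly and $P_sf$ is bounded and continuous. ∎

**Transfer principle.** Suppose that (3) holds for $P_t^\nu$, for every $n$ and every test function, with constants independent of $\nu$. Consider a local family of weighted fields, each of which eventually belongs to the frame used for $\mathcal L^\nu$. Then (3) holds for $P_t$ and this family, for all bounded Borel $f$.

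Indeed, for test functions Lemma 7 gives convergence of each derivative. The right side of (3) converges by weak convergence, and Fatou's lemma handles the infinite sum. The monotone class argument of Section 5, again with Fatou's lemma, extends the estimate to bounded Borel $f$.

### 6.2 Proof of Theorem 2

Attach $V_{[\mu]}$ to the site of the first letter of $\mu$. By induction, the nonzero brackets of any bounded weight form a local family. This is where the bounds on $e_0$-derivatives are used.

**Approximants satisfying (UH).** Choose $R$ so that each bracket of weight at most $r$ involves only spins and fields within distance $R$ of its site. Define $\mathcal L^\nu$ by two changes:

* delete the $Q_x$ and $V_i$ attached to sites with $|x|>\nu$;
* add the noise fields $e_{1,x},\dots,e_{m,x}$ at all sites with $|x|>\nu-2R$.

This is an approximating sequence. The brackets in (UH) attached to $|x|\le\nu-R$ are also brackets of $\mathcal L^\nu$. The others contribute at most
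$$C\sum_{|x|>\nu-2R}\ \sum_{k\ge1}|e_{k,x}g|^2,$$
and the fields in this sum are noise fields of $\mathcal L^\nu$. So every $\mathcal L^\nu$ satisfies (UH), with one constant $\delta'\in(0,1]$.

We now work with $\mathcal L^\nu$ on $\Sigma^\Lambda$. All bounds below are uniform in $\nu$ and $\Lambda$.

**Expressing the $e$'s through brackets.** Write $e_a$ for $e_{k,x}$, $k\ge1$, and write $V_{[\mu]}=\sum_av_{a\mu}e_a$ for $\|\mu\|\le r$, with $v$ local.

Let $1-\Pi$ be the orthogonal projection onto the space of relations $\{\zeta:\sum_a\zeta_ae_a=0\}$. It is block diagonal and local, because either it vanishes or it is smooth on the compact space $\Sigma$. Replacing $v$ by $\Pi v$, we may assume $v=\Pi v$.

By (UH), the finite-range matrix $\mathsf a=vv^T+1-\Pi$ satisfies $\delta'\le\mathsf a\le C_0$ for some $C_0$. Consider the series
$$\mathsf a^{-1}=C_0^{-1}\sum_{k\ge0}(1-\mathsf a/C_0)^k.$$
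The $k$-th term has range $O(k)$ and entries $O(e^{-ck})$. Its Schur norm is therefore $O((1+k)^de^{-ck})$, and $\|\mathsf a^{-1}\|_S\le C$.

The identity $e_b(\mathsf a^{-1})=-\mathsf a^{-1}(e_b\mathsf a)\mathsf a^{-1}$ and (S1) bound the Schur norms of all derivatives of $\mathsf a^{-1}$. Since the columns of $1-\Pi$ are relations,

$$e_a=\sum_{\|\mu\|\le r}(v^T\mathsf a^{-1})_{\mu a}\,V_{[\mu]}.\tag{25}$$

**The frame.** Take the nonzero $V_{[\mu]}$ with $\|\mu\|\le r$, with weight $\|\mu\|$. Add the $e_a$, with weight $r+1$.

If $\|\mu j\|\le r$, then $[V_j,V_{[\mu]}]$ is zero or a frame element. Every other bracket of $V_j$ with a frame element has total weight at least $r+1$ and is a local combination of the $e_a$. This gives (H1).

Condition (H2) holds for the brackets by their definition, with constant $\alpha$ and $\gamma^j$. It holds for the $e_a$ by (25), with $\beta=v^T\mathsf a^{-1}$. Condition (H3) follows from locality and the bounds on $\mathsf a^{-1}$.

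**Conclusion.** Theorem 1 and the transfer principle give (5).

For (6), insert (25) into $e_{a_1}\cdots e_{a_n}P_t^\nu f$ and expand by Leibniz' rule. As in (11), each term is a tensor product of Schur-bounded arrays acting on bracket derivatives of order between $1$ and $n$. These derivatives have weight at most $nr$. So (S2) gives (6) for $P_t^\nu$, and it passes to the limit as before.

For a test function $f$, the cylinder function $P_t^\nu f$ is $C^1$ by Lemma 5. By (6), its gradient in the product metric is at most $Ct^{-r/2}\|f\|_\infty$. Integrate along paths, let $\nu\to\infty$, and take the supremum over test functions with $\|f\|_\infty\le1$. This gives (7). ∎

### 6.3 Proof of Theorem 3

The $Z_{0,x}$ commute, so we may take $\mathfrak S$ symmetric. We may also take $\delta\le1$.

Use the approximants of [1], in which $q_{j,x}$ and $\mathfrak S_{xy}$ are set to zero unless their sites lie in a given cube. This preserves (T). It also preserves the bounds $\delta\le\mathsf a\le C_0$ for $\mathsf a=2(1+\mathfrak S)$, with a suitable $C_0$.

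**A finite-range sum of squares.** Let $p_k$ be the Taylor polynomial of degree $k$ of $\sqrt{\zeta-\delta/2}$ at $\zeta=C_0$. These polynomials converge geometrically on $[\delta,C_0]$. Hence
$$\mathsf a=p_k(\mathsf a)^2+\delta/2+\mathsf r,$$
where $\mathsf r$ is symmetric, has range $O(k)$, and has entries bounded by $\eta=Ce^{-ck}$.

Order the lattice lexicographically, and let $\mathbf 1_x$ denote the unit vectors. For each pair $x<y$ within that range, take the column vector
$$\sqrt\eta\,\mathbf 1_x+\eta^{-1/2}\mathsf r_{xy}\mathbf 1_y,$$
attached to $x$. The outer products of these columns sum to $\mathsf r$ plus a diagonal matrix of size $O(k^d\eta)$.

Fix $k$ large. Then $\delta/2+\mathsf r$ minus this sum is a diagonal matrix $\mathsf d\ge\delta/4$. Collect the pair columns, the columns of $p_k(\mathsf a)$ and the columns of $\sqrt{\mathsf d}$ into a matrix $\sigma$. This matrix is local, and $\sigma\sigma^T=\mathsf a$.

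Put $V_i=\sum_y\sigma_{yi}Z_{0,y}$. Then (1) takes the form (4). The first-order correction changes only the coefficients $q_{0,y}$, which do not occur in (T). Using the same $k$ for every cube, we obtain an approximating sequence. So the semigroup of Proposition 8 is the one constructed in [1].

**The frame.** Take the fields $Z_{l,x}$ with weights $2l+1$. Let $\mathcal Z_l$ denote the local combinations of the $Z_{k,y}$ with $k\le l$. We have
$$[\phi Z_{j,y},Z_{l,x}]=-(Z_{l,x}\phi)Z_{j,y}-1_{\{x=y\}}\,\phi\sum_kc_{ljk}Z_{k,x}.$$
Together with (T), this gives
$$[V_i,Z_{l,x}]\in\mathcal Z_l,\qquad [V_0,Z_{l,x}]\in Z_{l+1,x}+\mathcal Z_l\ \ (l<N),\qquad [V_0,Z_{N,x}]\in\mathcal Z_N.$$

These relations give (H1). The middle one gives (H2) for $Z_{l+1,x}$, with constant $\gamma^0$. For $Z_{0,x}$, condition (H2) holds because $\sqrt{\mathsf d_{xx}}\,Z_{0,x}$ is one of the $V_i$. All coefficients are local, uniformly in the cube, so (H3) holds.

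Theorem 1 and the transfer principle complete the proof. ∎
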